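\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\allowdisplaybreaks

\begin{document}

\title[The reverse Littlewood--Paley--Stein inequality]
{The reverse Littlewood--Paley--Stein inequality at the endpoint $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem of Xu by showing that the constant in the reverse Littlewood--Paley--Stein inequality $\|f\|_p\le C\|g(f)\|_p$ stays bounded as $p\to1$, uniformly over all semigroups of regular contractions. The inequality also holds for $p=1$, with the maximal function on the left-hand side, and for functions with values in a space of nontrivial martingale type. The proof applies a pruning argument to a lacunary sequence of resolvents.
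\end{abstract}

\maketitle

\section{Introduction}
Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of regular contractions on $L^p(\Omega)$, $1\le p<\infty$. Examples are positive contraction semigroups, symmetric diffusion semigroups, and all contraction semigroups on $L^1$. The subordinated Poisson semigroup is
$$
P_tf:=\int_0^\infty \eta_t(s)T_sf\,ds,\qquad \eta_t(s):=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}}.
$$
For a function $f$ with values in a Banach space $(X,|\cdot|)$ and for $1<q\le2$, put
$$
g_q(f):=\left(\int_0^\infty|t\partial_tP_tf|^q\,\frac{dt}{t}\right)^{1/q},\qquad g:=g_2.
$$

For scalar functions and symmetric diffusion semigroups, Stein \cite{S70} (see also \cite{C83}) proved that $\|g(f)\|_p$ is equivalent to $\|f\|_p$ if $1<p<\infty$ and $P_tf\to0$ as $t\to\infty$. We are concerned with the reverse half of this equivalence,
\begin{equation}\label{rev}
\|f\|_p\le L\|g_q(f)\|_p,
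\end{equation}
and with the behaviour of $L$ as $p\to1$.

Two classical cases suggest that $L$ should stay bounded. The first is that of martingales, where the analogue of \eqref{rev} holds in $L^1$ by the theorem of Davis \cite{D70}. The second is the Poisson semigroup on $\R^d$, where \eqref{rev} holds in $L^1$ by the theory of $H^1$ \cite{FS72}. However, the first result uses that martingale differences are adapted, and the second uses the local regularity of harmonic functions, at a price depending on $d$. A general semigroup offers neither property.

The vector-valued inequality \eqref{rev} is governed by martingale type \cite{MTX06}. Denote by $M_q(X)$ the martingale type $q$ constant of $X$. The best general estimate known to us is due to Xu. Here and below, $C$ stands for an absolute constant.

\begin{theorem}[\cite{X25}]\label{thm:xu}
Let $1<p<\infty$, and let $X$ have martingale type $q\in(1,2]$. If $f\in L^p(\Omega;X)$ and $\|P_tf\|_p\to0$ as $t\to\infty$, then
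$$
\|f\|_p\le C\max\big(p,(p')^{1/q'}\big)M_q(X)\|g_q(f)\|_p.
$$
\end{theorem}

The condition at infinity only removes the invariant part of $f$. For $p>1$ it is satisfied by $f-\mathsf Ff$, where $\mathsf F$ is the projection onto the fixed points of the semigroup.

Z.~Xu and Zhang \cite{XZ23} showed that the order $p$ is optimal as $p\to\infty$, already for scalar functions and symmetric diffusion semigroups. The other end of the range was left open.

\begin{problem}[\cite{X25}]\label{prob}
Can the factor $(p')^{1/q'}$ be removed from Theorem~\ref{thm:xu}? In particular, does \eqref{rev} hold on $\R^d$ for $1<p\le2$ with a constant independent of both $p$ and $d$?
\end{problem}

With constants depending on $d$, the factor can be removed for the classical semigroups \cite{X22,X25}. Hong, Z.~Xu and Zhang \cite{HXZ24} extended this to semigroups on $\R^d$ whose kernels satisfy size and regularity conditions. For abstract semigroups, Mei \cite{Me08} developed an $L^1$ theory for a larger square function, in which $|t\partial_tP_tf|^2$ is averaged by the semigroup before it is integrated in $t$. The recent dimension-free results in \cite{vN26} concern upper estimates with $p>1$.

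Our main result answers Problem \ref{prob} affirmatively and includes the endpoint.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, let $(T_t)$ be a strongly continuous semigroup of regular contractions on $L^p(\Omega)$, and let $X$ have martingale type $q\in(1,2]$. If $f\in L^p(\Omega;X)$ and $\|P_tf\|_p\to0$ as $t\to\infty$, then
\begin{equation}\label{main1}
\|f\|_p\le Cp\,M_q(X)\|g_q(f)\|_p
\end{equation}
and
\begin{equation}\label{main2}
\Big\|\sup_{t>0}|P_tf|\Big\|_p\le Cpq'M_q(X)\|g_q(f)\|_p.
\end{equation}
\end{theorem}

On a one-point space with $T_t=e^{-t}$ we have $g(f)=|f|/2$. Together with the lower bound in \cite{XZ23}, this shows that the dependence on $p$ is now sharp in the whole range.

\begin{cor}
For scalar functions and $q=2$, the least constant $L$ for which \eqref{rev} holds for all symmetric diffusion semigroups is comparable to $p$, for $1\le p<\infty$.
\end{cor}

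The usual proof of \eqref{rev} pairs $f$ with $h\in L^{p'}$ and applies the upper estimate for $g_{q'}(h)$. That estimate does grow like $(p')^{1/q'}$, so this route cannot be improved. For bounded $h$, the Littlewood--Paley coefficients of $h$ satisfy only a Carleson condition. Our task is to replace them by other coefficients which represent the same function and have a bounded square function.

Our use of lacunarity follows Lerner's proof \cite{L26} of Nieraeth's conjecture on the dual boundedness of the maximal operator. There the dual estimate needed for the standard argument is also unavailable. Lerner divides a stopping tree into restart and continuation cubes. Each continuation step costs a factor which can be made close to one, while a pruning estimate for lacunary families gains a fixed factor $\rho<1$. Hence the continuation generations can be summed.

We have no cubes, but our scheme has a similar shape. At each of a lacunary sequence of scales we move the coefficient by a resolvent of the next finer scale. It is stopped on the set where the accumulated square function is small, and it is continued elsewhere. Lacunarity makes the cost of a continuation step close to one, and pruning gives geometric decay. The error caused by moving the coefficients is small in the Carleson norm, and the procedure is restarted on this error.

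Two older ideas also enter. The choice of the stopping sets goes back to \cite{FS72} and to the description of Carleson sequences by Frazier and Jawerth \cite{FJ90}; see \cite{G73} for martingales. Moving a function to a set modulo a coboundary is a form of balayage, familiar from the filling scheme of Chacon and Ornstein \cite{CO60}.

Section 2 collects the preliminary facts, and Section 3 contains the proof of Theorem~\ref{thm:main}. In Section 4 we deduce dimension-free $L^1$ inequalities for several concrete semigroups. An approximation lemma, which reduces everything to matrices, is proved in the Appendix.

\section{Preliminaries}
\subsection{Regular contractions}
Measure spaces are $\sigma$-finite, and scalars may be real or complex. An operator $S$ on $L^p(\Omega)$ is a \emph{regular contraction} if
$$
\Big\|\max_i|Sf_i|\Big\|_p\le\Big\|\max_i|f_i|\Big\|_p
$$
for all finite families $(f_i)$. Equivalently, $S$ is dominated by a positive contraction. Such an operator extends to a contraction on $L^p(\Omega;Y)$ for every Banach space $Y$. Products and averages of regular contractions are regular contractions.

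An \emph{absolute contraction} is an operator which is contractive on both $L^1$ and $L^\infty$. It is a regular contraction on every $L^p$.

The semigroup $(P_t)$ consists of regular contractions. It is bounded analytic on $L^p(\Omega;X)$, including for $p=1$, as one sees by differentiating $\eta_t$. For an analytic semigroup we always take versions of the orbits which are smooth in $t>0$ almost everywhere.

\subsection{Martingale inequalities}
The constant $M_q(X)$ is the least $M\ge1$ such that
$$
\E|\xi_n|^q\le M^q\Big(\E|\xi_0|^q+\sum_{k=1}^n\E|\xi_k-\xi_{k-1}|^q\Big)
$$
for all finite $X$-valued martingales. From now on,
$$
M:=M_q(X),\qquad r:=q'\ge2.
$$
By duality (see \cite{P16}), every $X^*$-valued martingale on a finite probability space satisfies
\begin{equation}\label{cotype}
\sum_{k=1}^n\E|\xi_k-\xi_{k-1}|^r\le(2M)^r\,\E|\xi_n|^r.
\end{equation}

For a finite nonempty set $J\subset\Z$, let $\kappa_J:=1$ if $J$ is a singleton, and $\kappa_J:=r$ otherwise. If $(\mathcal F_j)$ is a monotone family of $\sigma$-algebras and $\xi_j\ge0$, then the dual form of Doob's inequality gives
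\begin{equation}\label{doob}
\Big\|\sum_{j\in J}\E(\xi_j\,|\,\mathcal F_j)\Big\|_r\le\kappa_J\Big\|\sum_{j\in J}\xi_j\Big\|_r.
\end{equation}

\subsection{Lacunary resolvents}
Fix
$$
\La:=64,\qquad \tau:=\frac{\La}{\La-1}.
$$
If $-A$ generates a strongly continuous semigroup of regular contractions, define, for $k\in\Z$,
$$
R_k:=(I+\La^kA)^{-1},\qquad D_k:=R_k-R_{k+1},
$$
and let
$$
G_Af:=\Big(\sum_{k\in\Z}|D_kf|^q\Big)^{1/q}.
$$
Each $R_k$ is a regular contraction, and $D_k=(\La-1)\La^kAR_kR_{k+1}$.

Put $\pi(x):=3x^2-2x^3$ and $\beta:=3(\La+1)/(\La-1)$. We shall use four identities between rational functions of $A$:
\begin{align}
R_j&=\big(\La^{i-j}I+(1-\La^{i-j})R_j\big)R_i\qquad(i<j),\label{id1}\\
D_k(I-R_{k-1})&=\La^{-1}D_{k-1}(I-R_{k+1}),\label{id2}\\
\pi(R_k)-\pi(R_{k+1})&=D_k^2(\beta I-2D_k),\label{id3}\\
R_k-\pi(R_k)&=D_k(\tau I-R_k)(I-2R_k).\label{id4}
\end{align}
The first two follow by clearing denominators. In the same way,
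\begin{align*}
R_k(I-R_k)&=D_k(\tau I-R_k),\\
R_{k+1}(I-R_{k+1})&=D_k\big((\tau-1)I+R_{k+1}\big).
\end{align*}
These give \eqref{id3} and \eqref{id4}, because
$$
\pi(x)-\pi(y)=(x-y)\big(3x(1-x)+3y(1-y)+(x-y)^2\big)
$$
and $x-\pi(x)=x(1-x)(1-2x)$.

\begin{lemma}\label{lem:compare}
Suppose that $V_t=e^{-tA}$ is bounded analytic on $L^p(\Omega;X)$, and set
$$
\mathcal Gf:=\left(\int_0^\infty|t\partial_tV_tf|^q\,\frac{dt}t\right)^{1/q}.
$$
Then, almost everywhere,
$$
G_Af\le3\,\mathcal Gf,\qquad \sup_{t>0}|V_tf|\le\sup_{j\in\Z}|R_jf|+3\,\mathcal Gf.
$$
\end{lemma}

\begin{proof}
Since $R_j=\int_0^\infty\La^{-j}e^{-s/\La^j}V_s\,ds$, we have
\begin{equation}\label{laplace}
V_tf-R_jf=\int_0^\infty\big(\chi_{(0,t)}(s)-e^{-s/\La^j}\big)\,s\partial_sV_sf\,\frac{ds}s.
\end{equation}
If $\La^j\le t<\La^{j+1}$, the kernel is bounded by $1$, and its norm in $L^1(ds/s)$ is at most $2+\log\La<9$. Its norm in $L^r(ds/s)$ is therefore at most $3$, and H\"older's inequality gives the second estimate.

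Subtracting two instances of \eqref{laplace}, we get
$$
D_kf=-\int_0^\infty\omega_k(s)\,s\partial_sV_sf\,\frac{ds}s,\qquad \omega_k(s):=e^{-s/\La^{k+1}}-e^{-s/\La^k}.
$$
Here $\omega_k\ge0$, $\sum_k\omega_k=1$ and $\int_0^\infty\omega_k\,ds/s=\log\La$. By H\"older's inequality and summation over $k$, we obtain $G_Af\le(\log\La)^{1/r}\mathcal Gf\le3\,\mathcal Gf$.
\end{proof}

\subsection{An approximation result}
Suppose that $A=c(I-\theta S)$, where $c>0$, $0<\theta<1$, and $S$ is a regular contraction. Then
\begin{equation}\label{series}
R_k=(1-s_k)\sum_{n\ge0}(s_k\theta S)^n,\qquad s_k:=\frac{c\La^k}{1+c\La^k}.
\end{equation}
The sum of the absolute values of the coefficients is $(1+c\La^k(1-\theta))^{-1}$ for $R_k$, and at most $2c\La^k$ for $I-R_k$. Hence
\begin{equation}\label{wiener}
D_k=\sum_{n\ge0}\delta_{k,n}S^n,\qquad\sum_{k,n}|\delta_{k,n}|<\infty,
\end{equation}
where the numbers $\delta_{k,n}$ depend only on $c$ and $\theta$.

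We call such an $A$ \emph{elementary} if $\Omega$ consists of finitely many points of positive mass and $S$ is an absolute contraction. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:approx}
Fix $X$, $q$, $1\le p<\infty$, a finite nonempty set $J\subset\Z$, and $N>0$. Assume that
\begin{equation}\label{key}
\Big\|\max_{j\in J}|R_jf|\Big\|_p\le N\|G_Af\|_p
\end{equation}
for every elementary $A$ and every $X$-valued $f$. Then \eqref{key} holds, with $2N$ in place of $N$, whenever $-A$ generates a strongly continuous semigroup of regular contractions on $L^p(\Omega)$ and $f\in L^p(\Omega;X)$ satisfies $\|R_kf\|_p\to0$ as $k\to\infty$.
\end{lemma}

\subsection{Carleson sequences}\label{sub:carleson}
In this subsection $A$ is elementary. We denote the measure by $\mu$ and write operators as matrices, $Sh(x)=\sum_yS(x,y)h(y)$.

There is a matrix $\Pi$ such that
$$
|S(x,y)|\le\Pi(x,y),\qquad \Pi1=1,\qquad\int\Pi b\,d\mu=\int b\,d\mu.
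$$
To see this, note that
$$
u(x):=1-\sum_y|S(x,y)|,\qquad v(y):=1-\frac1{\mu(y)}\sum_x\mu(x)|S(x,y)|
$$
are nonnegative and have the same integral $\gamma$. If $\gamma>0$, add $u(x)v(y)\mu(y)/\gamma$ to $|S(x,y)|$. If $\gamma=0$, nothing needs to be added.

Set $\Pi_k:=(I+\La^kc(I-\Pi))^{-1}$. Expanding as in \eqref{series}, we see that $\Pi_k$ is positive, preserves constants and integrals, and satisfies $|R_k(x,y)|\le\Pi_k(x,y)$. The identity \eqref{id1} also holds for the $\Pi_k$. It implies the entrywise inequality
\begin{equation}\label{loss}
\Pi_j\Pi_i\le\tau\,\Pi_j\qquad(i<j).
\end{equation}

For a sequence $a=(a_k)_{k\in\Z}$ of $X^*$-valued functions, define two norms by
$$
\|a\|_r^r:=\sum_k\int|a_k|^r\,d\mu
$$
and
$$
\|a\|_*^r:=\max\left(\sup_k\|a_k\|_\infty^r,\ \sup_j\Big\|\Pi_j\sum_{k\le j}|a_k|^r\Big\|_\infty\right).
$$
By \eqref{wiener}, the series $\sum_kD_ka_k$ converges absolutely if $\|a\|_*<\infty$, and its sum depends continuously on $a$ in this norm.

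\begin{lemma}\label{lem:average}
The maps sending $(a_k)$ to $(R_ka_k)$, to $(R_{k+1}a_k)$ and to $(a_{k+1})$ have norm at most $1$ with respect to $\|\cdot\|_r$, and at most $2$ with respect to $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $|R_ih|^r\le\Pi_i|h|^r$. This settles the norm $\|\cdot\|_r$ and the first term in $\|\cdot\|_*$. Let $\|a\|_*\le1$ and $i\in\{0,1\}$. Using \eqref{loss} for $k\le j-2$ and the uniform bound for the two remaining terms, we obtain
$$
\Pi_j\sum_{k\le j}\Pi_{k+i}|a_k|^r\le\tau+2\le2^r.
$$
Similarly, $\Pi_j\sum_{k\le j+1}|a_k|^r\le2$.
\end{proof}

The geometry of $X$ enters through the following lemma. Applying martingale cotype along a Markov chain is a known device; see, for example, \cite{MTX06,HN19}. The useful feature of our chain is that, by \eqref{id1}, it stays in place with probability $1/\La$ at each step.

\begin{lemma}\label{lem:carleson}
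Let $w_j$, $j\in J$, be $X^*$-valued functions, and put $\varphi:=\sum_{j\in J}|w_j|$. There is a sequence $a$ such that
$$
\sum_{j\in J}R_jw_j=\sum_kD_ka_k
$$
and
$$
\|a\|_*\le C\kappa_JM\|\varphi\|_\infty,\qquad\|a\|_r\le C\kappa_JM\|\varphi\|_r.
$$
\end{lemma}

\begin{proof}
Set $w_j:=0$ for $j\notin J$, and let
$$
W_k:=\sum_{j\le k}w_j,\qquad u_k:=D_kW_k.
$$
We first show that, for every $l\in\Z$ and $x\in\Omega$,
\begin{equation}\label{local}
\Pi_l\Big(\sum_{k\le l-2}|u_k|^r\Big)(x)\le\tau\La\,(2\kappa_JM)^r\,\Pi_l(\varphi^r)(x).
\end{equation}
Let $m:=\min J$. We may assume that $l\ge m+2$, since $u_k=0$ for $k<m$.

Consider pairs $(\zeta,z)$, where $\zeta$ is a scalar of modulus one and $z\in\Omega$. A \emph{$j$-move} from $(\zeta,z)$ is the following random step. Choose $y$ with probability $\Pi_j(z,y)$. Then choose a scalar $\xi$ of modulus one, from at most two values, with mean $R_j(z,y)/\Pi_j(z,y)$, and pass to $(\zeta\xi,y)$.

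Start at $(\zeta_l,Z_l):=(1,x)$. For $k=l-1,\dots,m$, obtain $(\zeta_k,Z_k)$ from $(\zeta_{k+1},Z_{k+1})$ by tossing an independent coin: with probability $1/\La$ stay in place, and otherwise make a $(k+1)$-move. Finally, make an $m$-move from $(\zeta_m,Z_m)$ and call the result $(\zeta,Z)$. Let $\mathcal F_k$ be generated by all choices up to the arrival at $(\zeta_k,Z_k)$. Thus $\mathcal F_k$ increases as $k$ decreases.

By \eqref{id1} and induction on $k=m,\dots,l$,
\begin{align*}
\E\big(\zeta h(Z)\,|\,\mathcal F_k\big)&=\zeta_kR_kh(Z_k),\\
\E\big(b(Z)\,|\,\mathcal F_k\big)&=\Pi_kb(Z_k)
\end{align*}
for all functions $h$ and $b$. In particular, $\E\,b(Z)=\Pi_lb(x)$. Applying this to $\Pi_k^{-1}b$ and using \eqref{id1} once more, we get
\begin{equation}\label{law}
\E\,b(Z_k)=\Pi_l\Pi_k^{-1}b(x)\ge\tau^{-1}\Pi_lb(x)\qquad(b\ge0,\ m\le k<l).
\end{equation}

Define
$$
\Xi:=\sum_{j=m}^l\E\big(\zeta w_j(Z)\,|\,\mathcal F_j\big),\qquad\Xi_k:=\E(\Xi\,|\,\mathcal F_k).
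$$
Then $\Xi_m=\Xi$, and \eqref{doob} gives $\E|\Xi|^r\le\kappa_J^r\,\Pi_l(\varphi^r)(x)$. Moreover,
$$
\Xi_k=\sum_{k<j\le l}\zeta_jR_jw_j(Z_j)+\zeta_kR_kW_k(Z_k),
$$
and therefore
$$
\Xi_k-\Xi_{k+1}=\zeta_kR_kW_k(Z_k)-\zeta_{k+1}R_{k+1}W_k(Z_{k+1}).
$$
When the coin tells the chain to stay, this difference equals $\zeta_{k+1}u_k(Z_{k+1})$. Hence, by \eqref{law}, for $m\le k\le l-2$,
$$
\E|\Xi_k-\Xi_{k+1}|^r\ge\frac1\La\,\E|u_k(Z_{k+1})|^r\ge\frac1{\tau\La}\,\Pi_l|u_k|^r(x).
$$
Summing over $k$ and applying \eqref{cotype} proves \eqref{local}.

Since $\|u_k\|_\infty\le2\|\varphi\|_\infty$, it follows from \eqref{local} that $\|u\|_*\le C\kappa_JM\|\varphi\|_\infty$. Integrating \eqref{local} and letting $l\to\infty$ gives $\|u\|_r\le C\kappa_JM\|\varphi\|_r$. Also, $\sum_k|w_k|^r\le\varphi^r$, so that $\|w\|_*\le\|\varphi\|_\infty$ and $\|w\|_r\le\|\varphi\|_r$.

We have $R_k\to0$ as $k\to\infty$. Thus \eqref{id3} and \eqref{id4} yield
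$$
R_j=\sum_{k\ge j}D_k^2(\beta I-2D_k)+D_j(\tau I-R_j)(I-2R_j).
$$
Consequently, the required identity holds with
$$
a_k:=(\beta I-2D_k)u_k+(\tau I-R_k)(I-2R_k)w_k,
$$
and the estimates for $a$ follow from Lemma \ref{lem:average}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In the next two lemmas we keep the notation of Subsection \ref{sub:carleson}. The first is our pruning estimate. We write $R_k\chi_B$ for the operator $h\mapsto R_k(\chi_Bh)$.

\begin{lemma}\label{lem:pruning}
Let $B\subset\Omega$ satisfy $\Pi_k(\chi_B)\le\e<1$ everywhere, and put $\rho:=\e^{1/q}$. Then, for every $X^*$-valued function $h$ and every $n\ge0$,
$$
|(R_k\chi_B)^nh|\le\rho^n\big(\Pi_k^n|h|^r\big)^{1/r}.
$$
\end{lemma}

\begin{proof}
The positive matrix $V:=(\Pi_k\chi_B)^n$ dominates $(R_k\chi_B)^n$. It satisfies $V\le\Pi_k^n$ and $V1\le\e^n$. By H\"older's inequality,
$$
V|h|\le(V1)^{1/q}(V|h|^r)^{1/r}\le\rho^n\big(\Pi_k^n|h|^r\big)^{1/r}.\qedhere
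$$
\end{proof}

We now play this gain against the loss in \eqref{loss}. This is the central step of the argument.

\begin{lemma}\label{lem:bounded}
Let $\|a\|_*$ and $\|a\|_r$ be finite. There is a sequence $e$ such that
$$
\sum_kD_ka_k=\sum_kD_ke_k,
$$
and the function $H:=\big(\sum_k|e_k|^r\big)^{1/r}$ satisfies
$$
\|H\|_\infty\le42\|a\|_*,\qquad\|H\|_r\le6\|a\|_r.
$$
\end{lemma}

\begin{proof}
It is enough to construct sequences $d$ and $a'$ such that
\begin{equation}\label{step1}
\sum_kD_ka_k=\sum_kD_kd_k+\sum_kD_ka_k',
\end{equation}
\begin{equation}\label{step2}
\Big\|\Big(\sum_k|d_k|^r\Big)^{1/r}\Big\|_\infty\le21\|a\|_*,\qquad\|d\|_r\le3\|a\|_r,
\end{equation}
and
\begin{equation}\label{step3}
\|a'\|_*\le\tfrac12\|a\|_*,\qquad\|a'\|_r\le\tfrac12\|a\|_r.
\end{equation}
Indeed, we can then restart with $a'$ and repeat. The remainders tend to zero in the norm $\|\cdot\|_*$, and we take for $e$ the sum of the successive sequences $d$.

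By homogeneity, assume that $\|a\|_*=1$. Define
$$
b_k:=\sum_{n\ge0}2^{-n-1}\Pi_{k-1}^n|a_k|^r,\qquad\sigma_k:=\sum_{i\le k}b_i.
$$
Then $b_k\le1$ and $\int b_k\,d\mu=\int|a_k|^r\,d\mu$. For $k\le j$, an $n$-fold application of \eqref{loss} gives $\Pi_j\Pi_{k-1}^n\le\tau^n\Pi_j$. Hence
\begin{equation}\label{sigma}
\Pi_j\sigma_j\le\sum_{n\ge0}2^{-n-1}\tau^n\,\Pi_j\sum_{k\le j}|a_k|^r\le\frac1{2-\tau}\le2.
\end{equation}

Split $\Omega$ into a \emph{stopping set} and a \emph{continuation set},
$$
E_k:=\{\sigma_k\le48\},\qquad B_k:=\Omega\setminus E_k.
$$
Since $\sigma_k$ increases with $k$,
\begin{equation}\label{stop}
\sum_kb_k\chi_{E_k}\le48.
\end{equation}
On the other hand, by \eqref{sigma},
$$
\Pi_{k-1}(\chi_{B_k})\le\frac1{48}\,\Pi_{k-1}(\sigma_{k-1}+b_k)\le\frac1{16}.
$$
Thus Lemma \ref{lem:pruning} applies to $B_k$ and $R_{k-1}$, with $\rho\le1/4$. Let
$$
c_k:=\sum_{n\ge0}(R_{k-1}\chi_{B_k})^na_k
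$$
be the sum of all continuation generations of $a_k$. As $\Pi_{k-1}^n|a_k|^r\le2^{n+1}b_k$ and $r\ge2$, we obtain
\begin{equation}\label{ck}
|c_k|\le\sum_{n\ge0}4^{-n}2^{(n+1)/2}\,b_k^{1/r}\le3b_k^{1/r}.
\end{equation}

Put $d_k:=\chi_{E_k}c_k$ and $v_k:=\chi_{B_k}c_k$. Since $3\cdot48^{1/r}<21$, the estimates \eqref{step2} follow from \eqref{stop} and \eqref{ck}. Also, by \eqref{sigma} and \eqref{ck},
\begin{equation}\label{vk}
\|v\|_*\le3\cdot2^{1/r}<5,\qquad\|v\|_r\le3\|a\|_r.
\end{equation}

The definition of $c_k$ gives $c_k=a_k+R_{k-1}v_k$, that is,
$$
a_k=d_k+(I-R_{k-1})v_k.
$$
Apply $D_k$, use \eqref{id2}, and sum over $k$. This gives \eqref{step1} with
$$
a_k':=\La^{-1}(I-R_{k+2})v_{k+1}.
$$
By Lemma \ref{lem:average} and \eqref{vk},
$$
\|a'\|_*\le\frac{6}\La\|v\|_*\le\frac{30}{64},\qquad\|a'\|_r\le\frac2\La\|v\|_r\le\frac6{64}\|a\|_r.
$$
This proves \eqref{step3}.
\end{proof}

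The next theorem is the discrete form of the main result. It requires neither subordination nor analyticity.

\begin{theorem}\label{thm:discrete}
Let $X$ have martingale type $q\in(1,2]$, and let $1\le p\le\frac{2q}{q+1}$. Let $-A$ generate a strongly continuous semigroup of regular contractions on $L^p(\Omega)$. If $f\in L^p(\Omega;X)$ and $\|R_kf\|_p\to0$ as $k\to\infty$, then
$$
\|f\|_p\le CM\|G_Af\|_p,\qquad\Big\|\sup_{j\in\Z}|R_jf|\Big\|_p\le Cq'M\|G_Af\|_p.
$$
\end{theorem}

\begin{proof}
We prove \eqref{key} with $N=C\kappa_JM$. The two assertions then follow by taking $J=\{j\}$ with $j\to-\infty$, and by letting $J\uparrow\Z$, respectively. By Lemma~\ref{lem:approx}, we may assume that $A$ is elementary. Its adjoint $A^*$ is then elementary as well.

Put $s:=p'$. The assumption on $p$ means that $2r\le s\le\infty$. Let $w_j$, $j\in J$, be $X^*$-valued functions and $\varphi:=\sum_j|w_j|$. We claim that there is a sequence $e$ with
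\begin{equation}\label{repr}
\sum_{j\in J}R_j^*w_j=\sum_kD_k^*e_k,\qquad\Big\|\Big(\sum_k|e_k|^r\Big)^{1/r}\Big\|_s\le C\kappa_JM\|\varphi\|_s.
\end{equation}
Given the claim, H\"older's inequality yields
$$
\Big|\sum_{j\in J}\int\langle R_jf,w_j\rangle\,d\mu\Big|=\Big|\sum_k\int\langle D_kf,e_k\rangle\,d\mu\Big|\le C\kappa_JM\|G_Af\|_p\|\varphi\|_s,
$$
and \eqref{key} follows by duality.

For $s=\infty$, the claim follows from Lemmas \ref{lem:carleson} and \ref{lem:bounded} applied to $A^*$. Let $s<\infty$, and set
$$
\Omega_i:=\{2^{i-1}<\varphi\le2^i\},\qquad\mu_i:=\mu(\Omega_i).
$$
Only finitely many of these sets are nonempty. For each of them, apply the same two lemmas to the functions $w_j\chi_{\Omega_i}$. We get a sequence $e^i$ representing $\sum_jR_j^*(w_j\chi_{\Omega_i})$, with
$$
\Big(\sum_k|e_k^i|^r\Big)^{1/r}=C\kappa_JM\,H_i,\qquad\|H_i\|_\infty\le2^i,\qquad\|H_i\|_r^r\le2^{ir}\mu_i.
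$$
Take $e:=\sum_ie^i$. It suffices to show that $H:=\sum_iH_i$ satisfies $\|H\|_s\le16\|\varphi\|_s$.

For every $l$ we have $\sum_{i\le l}H_i\le2^{l+1}$. By Chebyshev's inequality and Jensen's inequality with the weights $2^{-n}$, $n\ge1$,
\begin{align*}
\mu\{H>2^{l+2}\}&\le2^{-lr}\int\Big(\sum_{n\ge1}H_{l+n}\Big)^r d\mu\\
&\le\sum_{n\ge1}2^{-n}2^{2nr}\mu_{l+n}\le\sum_{n\ge1}2^{-n}2^{ns}\mu_{l+n}.
\end{align*}
Therefore
$$
\|H\|_s^s\le\sum_l2^{(l+3)s}\mu\{H>2^{l+2}\}\le8^s\sum_i2^{is}\mu_i\le16^s\|\varphi\|_s^s,
$$
which proves \eqref{repr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $p\le\frac{2q}{q+1}$, and let $-A$ be the generator of $(P_t)$. The functions $R_kf$ are Abel means of $P_tf$, so they tend to zero in norm as $k\to\infty$. Now \eqref{main1} and \eqref{main2} follow from Theorem \ref{thm:discrete} and Lemma \ref{lem:compare}.

If $p>\frac{2q}{q+1}$, then $p'<2r$ and $(p')^{1/r}\le(2r)^{1/r}\le2$. In this range \eqref{main1} is contained in Theorem \ref{thm:xu}. To get \eqref{main2}, combine \eqref{main1} with the standard estimate
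$$
\Big\|\sup_{t>0}|P_tf|\Big\|_p\le Cp'\|f\|_p\le2Cq'\|f\|_p.
$$
We recall why the latter holds. Apply Akcoglu's dominated ergodic theorem \cite{A75} to a positive contraction dominating $T_\e$, and let $\e\to0$. This bounds the maximal function of the means $\frac1s\int_0^sT_uf\,du$ in $L^p$ by $p'\|f\|_p$. Finally, $P_tf$ is the integral of these means against $-s\eta_t'(s)\,ds$, and $\int_0^\infty s|\eta_t'(s)|\,ds$ is finite and independent of $t$.
\end{proof}

\section{Some applications}
In this section functions are scalar and $q=2$, so that $M_q(X)=1$.

\subsection{The Poisson semigroup on $\R^d$}
If $(T_t)$ is the heat semigroup, then $P_tf$ is the harmonic extension of $f$ and $g(f)$ is the classical vertical $g$-function. We obtain one half of the square function characterization of $H^1(\R^d)$ with a constant independent of $d$.

\begin{cor}
For all $d\ge1$, $1\le p<\infty$ and $f\in L^p(\R^d)$,
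$$
\|f\|_p\le\Big\|\sup_{t>0}|P_tf|\Big\|_p\le Cp\|g(f)\|_p.
$$
\end{cor}

\begin{proof}
Fix $s>0$. Since $\|P_t-P_{t+s}\|\le Cs/t$, Theorem \ref{thm:main} applies to $f-P_sf$. By Minkowski's inequality, $g(P_sf)\le P_sg(f)$. Hence
$$
\Big\|\sup_{t>0}|P_tf-P_{t+s}f|\Big\|_p\le Cp\|g(f)\|_p.
$$
As $s\to\infty$, $P_{t+s}f$ tends to zero uniformly in $t$ and $x$, and Fatou's lemma gives the second inequality. The first holds because $P_tf\to f$ as $t\to0$.
\end{proof}

\subsection{Symmetric Markov semigroups}
Let $(T_t)$ be a symmetric Markov semigroup on a probability space whose only fixed points are the constants. For $f\in L^2$, put
$$
g_T(f):=\left(\int_0^\infty|t\partial_tT_tf|^2\,\frac{dt}t\right)^{1/2}.
$$

\begin{cor}
If $f\in L^2$ has mean zero and $1\le p\le2$, then
$$
\Big\|\sup_{t>0}|T_tf|\Big\|_p\le C\|g_T(f)\|_p.
$$
\end{cor}

\begin{proof}
The semigroup is bounded analytic on $L^2$, and $T_tf\to0$. For $p\le4/3$, apply Theorem \ref{thm:discrete} to its generator on $L^p$ and Lemma \ref{lem:compare} to its generator on $L^2$.

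For $4/3<p\le2$, Stein's maximal theorem \cite{S70} bounds the left-hand side by $C\|f\|_p$. Since $P_t=\int_0^\infty\eta_1(s)T_{t^2s}\,ds$, Minkowski's inequality gives $g(f)\le\sqrt2\,g_T(f)$. Now use \eqref{main1}.
\end{proof}

This covers the Ornstein--Uhlenbeck semigroup and the Walsh semigroup on $\{-1,1\}^d$, with the same constant in all dimensions. No analyticity on $L^1$ is needed.

\subsection{Contractions on $L^1$}
Let $S$ be any linear contraction on $L^1(\Omega)$, and consider its Abel means $\mathcal A_s:=(1-s)\sum_{n\ge0}s^nS^n$. Take $A=I-S$ in Theorem~\ref{thm:discrete}. With $s_k:=\La^k/(1+\La^k)$, we obtain the following ergodic analogue of Davis's inequality: if $\|\mathcal A_sf\|_1\to0$ as $s\to1$, then
$$
\Big\|\sup_{k\in\Z}|\mathcal A_{s_k}f|\Big\|_1\le C\Big\|\Big(\sum_{k\in\Z}|\mathcal A_{s_k}f-\mathcal A_{s_{k+1}}f|^2\Big)^{1/2}\Big\|_1.
$$

\section{Appendix}
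Here we prove Lemma \ref{lem:approx}. A dilation theorem would not suffice, because a lower estimate need not survive compression. We realize the given operator instead, approximately, as a restriction of an absolute contraction. The construction combines the Schur test with Maharam's skew product \cite{M64}, and the reduction to matrices is the one used in \cite{A75}.

Fix $c>0$ and $0<\theta<1$. Call a regular contraction $S$ on an $L^p$ space \emph{good} if \eqref{key} holds for $A=c(I-\theta S)$ and all $f$. By assumption, absolute contractions on finite spaces are good.

We use the following consequence of \eqref{series} and \eqref{wiener}. If $S_i$ are regular contractions and
\begin{equation}\label{conv}
\|S_i^nf_i-S^nf\|_p\to0\qquad\text{for every }n\ge0,
\end{equation}
then each side of \eqref{key} for $(S_i,f_i)$ converges to the corresponding side for $(S,f)$.

\smallskip
\emph{Step 1: absolute contractions.}
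Let $\mathcal P$ be a finite family of disjoint sets of positive finite measure, and let $\E_{\mathcal P}$ be the operator which averages over these sets and vanishes off their union. Along the net of such families, $\E_{\mathcal P}\to I$ strongly on $L^p(\Omega;X)$. Hence \eqref{conv} holds for $\E_{\mathcal P}S\E_{\mathcal P}$ and $\E_{\mathcal P}f$.

Thus $S$ is good provided that all the operators $\E_{\mathcal P}S\E_{\mathcal P}$, viewed on the finite spaces $\mathcal P$, are good. In particular, every absolute contraction is good.

\smallskip
\emph{Step 2: regular contractions.}
By Step 1 and a change of density, it is enough to treat a matrix $S=(s_{ij})$ for which $(|s_{ij}|)$ is a contraction on $\ell^p_m$. By \eqref{conv} we may also assume that all $s_{ij}\ne0$. We claim that there are positive numbers $\alpha_{ij}$ and $\gamma_{ij}$ with
\begin{equation}\label{schur}
|s_{ij}|\le t_{ij}:=\alpha_{ij}^{1/p'}\gamma_{ij}^{1/p},\qquad\sum_j\alpha_{ij}\le1,\qquad\sum_i\gamma_{ij}\le1.
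\end{equation}

For $p=1$, take $\alpha_{ij}=1/m$ and $\gamma_{ij}=|s_{ij}|$. For $p>1$, let $t=(t_{ij})$ be the matrix $(|s_{ij}|)$ divided by its norm. Choose a unit vector $u\ge0$ at which $t$ attains its norm, and put $v:=tu>0$. The equality case of H\"older's inequality gives $t^*(v^{p-1})=u^{p-1}$, and hence $u>0$. Then \eqref{schur} holds with
$$
\alpha_{ij}:=t_{ij}\frac{u_j}{v_i},\qquad\gamma_{ij}:=t_{ij}\Big(\frac{v_i}{u_j}\Big)^{p-1}.
$$

On $\{1,\dots,m\}\times(0,\infty)$, with the product of counting measure and Lebesgue measure, define
$$
\widetilde SF(i,y):=\sum_j\frac{s_{ij}}{t_{ij}}\,\alpha_{ij}\,F\Big(j,\frac{\alpha_{ij}}{\gamma_{ij}}\,y\Big).
$$
By \eqref{schur}, $\widetilde S$ is an absolute contraction, so it is good. The same formula maps $f(i)y^{-1/p}$ to $(Sf)(i)y^{-1/p}$. For $K>0$, consider the isometry
$$
U_Kf(i,y):=f(i)\,(2Ky)^{-1/p}\chi_{[e^{-K},e^K]}(y).
$$
The functions $\widetilde SU_Kf$ and $U_KSf$ differ only where $\log y$ is within a fixed distance of $\pm K$. Their difference therefore has norm $O(K^{-1/p})$. It follows that, for every $n$,
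$$
\|\widetilde S^nU_Kf-U_KS^nf\|_p\to0\qquad(K\to\infty).
$$
Since $U_K$ multiplies by a function of $y$ alone, it commutes with the pointwise norms in \eqref{key}. As in \eqref{conv}, each side of \eqref{key} for $(\widetilde S,U_Kf)$ converges to the corresponding side for $(S,f)$. Hence every regular contraction is good, for all $c$ and $\theta$.

\smallskip
\emph{Step 3: general generators.}
Let $-A$ be the generator on $L^p(\Omega;X)$ of a strongly continuous semigroup of regular contractions. For $0<\e<1$, put
$$
A_\e:=(A+\e I)(I+\e A)^{-1}=\e^{-1}\big(I-(1-\e^2)(I+\e A)^{-1}\big).
$$
By Step 2, \eqref{key} holds for $A_\e$. Denote the corresponding operators by $R_k^\e$ and $D_k^\e$. We have $A_\e v\to Av$ for $v\in D(A)$, and
$$
R_k^\e-R_k=\La^kR_k^\e(A-A_\e)R_k.
$$
Hence $R_k^\e\to R_k$ strongly as $\e\to0$.

Let $v\in D(A^2)$. Then $\|A_\e^2v\|_p$ is bounded uniformly in $\e$, and
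$$
\|R_k^\e A_\e v\|_p\le2\La^{-k}\|v\|_p,\qquad\|(I-R_k^\e)A_\e v\|_p\le\La^k\|A_\e^2v\|_p.
$$
Thus $\|D_k^\e A_\e v\|_p=O(\La^{-|k|})$, uniformly in $\e$. We may therefore pass to the limit in \eqref{key} for $A_\e$ and the function $A_\e v$. This gives \eqref{key} for $A$ and every function in $A(D(A^2))$.

Finally, suppose that $\|R_kf\|_p\to0$ as $k\to\infty$. The functions
$$
f_n:=(R_{-n}-R_n)f=(\La^n-\La^{-n})AR_{-n}R_nf
$$
belong to $A(D(A^2))$ and converge to $f$. The resolvents commute with each $D_k$ and are contractions on $L^p(\Omega;\ell^q(X))$, so $\|G_Af_n\|_p\le2\|G_Af\|_p$. Applying \eqref{key} to $f_n$ and letting $n\to\infty$ proves the lemma.\qed

\end{document}
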